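\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\bn}{\mathbf n}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bF}{\mathbf F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\rsh}{r_{\rm sh}}
\newcommand{\rex}{r_{\rm ex}}
\newcommand{\pex}{p_{\rm ex}}
\newcommand{\pw}{\psi_{\rm w}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
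\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-uniqueness of transonic shocks]{Non-uniqueness of the Courant--Friedrichs transonic shock in a conical nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the radial transonic shock of Courant and Friedrichs is not the only solution of its own boundary value problem for the three-dimensional steady Euler system. In every circular cone whose exit radius is large compared with the shock radius, the radial supersonic inflow and the constant exit pressure admit uncountably many piecewise $C^1$ solutions with a single transonic shock. Their shocks are not spherical, and their subsonic regions contain a thin vortex ring attached to the wall. We also prove that, in a cone of any length and without symmetry or smallness assumptions, the radial solution is the unique solution of maximal entropy production.
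\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$, velocity $\bu$ and pressure $p$ of a steady flow of ideal polytropic gas in $\R^3$ satisfy
\begin{equation}\label{Euler}
\dv(\rho\bu)=0,\qquad \dv(\rho\bu\otimes\bu)+\nabla p=\mathbf 0,\qquad \dv(\rho\bu B)=0,
\end{equation}
where $B=\frac12|\bu|^2+\frac{\gamma p}{(\gamma-1)\rho}$ and $\gamma>1$. We write
\[
c=\sqrt{\gamma p/\rho},\qquad s=\log(p/\rho^\gamma),\qquad T=\frac{p}{(\gamma-1)\rho}
\]
for the sound speed, the entropy and the temperature. The following notion of solution is that of \cite[Definition 1.2]{HP}, with regularity required up to the boundary.

\begin{definition}\label{Def}
Let a $C^1$ surface $\Gamma$ divide a domain $\Omega$ into $\Omega^-$ and $\Omega^+$, and let $\bn$ be its unit normal pointing into $\Omega^+$. We call $U=(\rho,\bu,p)$ a solution of \eqref{Euler} with the transonic shock $\Gamma$ if:
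\begin{itemize}
\item[(a)] $U\in C^1(\overline{\Omega^\pm})$, $\rho,p>0$, and \eqref{Euler} holds in $\Omega^\pm$;
\item[(b)] $\rho\bu\cdot\bn$, $\rho(\bu\cdot\bn)^2+p$, $B$ and $\bu\times\bn$ are continuous across $\Gamma$;
\item[(c)] $|\bu|>c$ in $\overline{\Omega^-}$ and $|\bu|<c$ in $\overline{\Omega^+}$;
\item[(d)] $\bu|_{\Omega^-}\cdot\bn>\bu|_{\Omega^+}\cdot\bn>0$ on $\Gamma$.
\end{itemize}
\end{definition}

Courant and Friedrichs \cite{CF} proposed that the pressure at the exit of a divergent nozzle determines the transonic shock inside it. They verified this among radial flows in a cone; see also \cite{Yuan}. Their radial solution is the base of the multidimensional theory. Its structural stability was proved in two dimensions by Li, Xin and Yin \cite{LXY13}. Axisymmetric flows were treated in \cite{LXY10,LXY11,WXX,YP} and by H.~Park \cite{HP}, whose formulation of the problem we follow. For non-symmetric perturbations see \cite{BF,LXuY,WX,Weng}. These works establish uniqueness near the radial solution, or under restrictions of a similar kind.

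The question of this paper is whether the radial solution is the only one when the data are not perturbed at all. For potential flow the answer is yes, by the global uniqueness theorem of Liu and Yuan \cite{LY}. For the two-dimensional Euler system in a straight duct, Fang, Liu and Yuan \cite{FLY} proved uniqueness up to translation under conditions on the downstream flow. Fang, Gao and Xiang \cite{FGX} studied uniqueness in two-dimensional expanding nozzles. In the other direction, Fang and Xin \cite{FX} found several shocks for one exit pressure in nozzles that have both expanding and contracting portions. We know of no published result that decides the question for the Euler system in a cone.

We show that the answer is no. In every sufficiently long cone, the radial inflow and the constant exit pressure admit uncountably many solutions, with infinitely many different shocks (Theorem \ref{Thm1}). So the theorem of Liu and Yuan does not extend to the Euler system, and the smallness condition in the uniqueness statement \cite[Theorem 2.1(b)]{HP} cannot be dropped. We then show that a global uniqueness theorem holds once solutions are ranked by their entropy production, in the spirit of the entropy rate criterion of Dafermos \cite{Daf}: the radial solution is the unique maximizer (Theorem \ref{Thm2}).

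The new solutions contain closed streamlines, on which the inflow does not prescribe the entropy. This freedom does not by itself produce a solution. An eddy must be in mechanical equilibrium, and a diverging stream pushes a small eddy upstream wherever it is placed. Our main observation is that an exit held at constant pressure attracts the eddy, so that the two forces balance near the exit. Both forces appear with definite signs in one virial identity.

To leading order the cross-section of our eddy is one half of the Lamb--Chaplygin dipole; see \cite{MvH} for its history and \cite{Bur,AC} for its uniqueness and stability. Constructing a concentrated vortex up to a Lagrange multiplier, and then removing the multiplier by moving the vortex, is a known method for incompressible fluids; see \cite{CLW,DDMW}. We create the vorticity by varying $s$ while $B$ stays constant, as suggested by the substitution principle of Munk and Prim \cite{MP}. The mode-by-mode analysis of the linearized shock problem follows an idea of Li, Xin and Yin.

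Section \ref{S2} states the problem and the two theorems. In Section \ref{S3} we reformulate the problem and reduce the construction to Propositions \ref{PropA} and \ref{PropB}. The first is proved in Section \ref{S4}. The second, and both theorems, are proved in Section \ref{S5}.

\section{Problem and Theorems}\label{S2}

\subsection{Background solution}
Let $(r,\phi,\theta)$ be spherical coordinates, with $\phi$ the polar angle. For $0<r_{\rm en}<\rex$ and $\phi_0\in(0,\frac\pi2)$, set
\[
\Omega=\{r_{\rm en}<r<\rex,\ \phi<\phi_0\}.
\]
The wall $\Gamma_{\rm w}$ and the exit $\Gamma_{\rm ex}$ are the parts of $\partial\Omega$ on which $\phi=\phi_0$ and $r=\rex$.

Fix a radial supersonic solution $U^-=(\rho^-,u^-\mathbf e_r,p^-)(r)$ in $\overline\Omega$ with $u^->0$, and let $B_0$ be its Bernoulli constant. Fix $\rsh\in(r_{\rm en},\rex)$. Let $U^+$ be the radial subsonic solution joined to $U^-$ by a normal shock at $r=\rsh$. It extends to slightly smaller $r$. The \emph{background solution} $U_0$ equals $U^-$ for $r<\rsh$ and $U^+$ for $r>\rsh$. We denote its exit pressure by $\pex$ and its downstream entropy by $s^+$. We use two classical facts \cite{CF}.

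\begin{itemize}
\item[(B1)] Behind a shock $r=f$ with upstream state $U^-$, the entropy is a smooth function $\Sigma(f,|\nabla_{\mathbb S^2}f|^2)$, and
\[
\partial_r\Sigma(r,0)>0,\qquad \Sigma(r,t)\le\Sigma(r,0)\quad\text{for }t\ge0 .
\]
Indeed, the entropy jump increases with the normal Mach number, and the Mach number of $U^-$ increases with $r$.
\item[(B2)] The Mach number of $U^+$ at radius $r\ge\rsh$ is at most $(\rsh/r)^2$. Indeed, by the area--Mach number relation, a subsonic Mach number is at most the ratio of the sonic area to the local area.
\end{itemize}

\subsection{Main results}
The problem below is \cite[Problem 2.1]{HP} with unperturbed data, without the assumption of axisymmetry, and with outflow required at the exit.

\begin{problem}\label{Prob}
Find a solution $U$ of \eqref{Euler} in $\Omega$ with a transonic shock $\Gamma=\{r=f(\phi,\theta)\}$, where $r_{\rm en}<f<\rex$, such that
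\begin{itemize}
\item[(i)] $U=U^-$ in $\Omega^-=\Omega\cap\{r<f\}$, and $B\equiv B_0$ in $\Omega$;
\item[(ii)] $\bu\cdot\mathbf e_\phi=0$ on $\Gamma_{\rm w}$;
\item[(iii)] $p=\pex$ and $u_r:=\bu\cdot\mathbf e_r>0$ on $\Gamma_{\rm ex}$.
\end{itemize}
\end{problem}

\begin{theorem}\label{Thm1}
There is a constant $R_*$, depending only on $\gamma$ and $\phi_0$, with the following property. If $\rex\ge R_*\rsh$, then there are $\delta_0,C>0$ such that, for every $\delta\in(0,\delta_0)$, Problem \ref{Prob} has an axisymmetric solution $U_\delta$ without swirl, with shock $r=f_\delta$, and:
\begin{itemize}
\item[(a)] $f_\delta$ is not constant, and $\|f_\delta-\rsh\|_{C^2}\le C\delta$;
\item[(b)] there is a circle $\mathcal C_\delta\subset\Gamma_{\rm w}$ such that
\[
|U_\delta-U^+|\le\frac{C\delta}{\delta+\dist(\bx,\mathcal C_\delta)}\quad\text{in }\Omega^+;
\]
\item[(c)] $u_r<0$ on $\mathcal C_\delta$;
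\item[(d)] different values of $\delta$ give different solutions.
\end{itemize}
In particular, Problem \ref{Prob} has uncountably many solutions and infinitely many different shocks, and $U_\delta\to U_0$ in $L^q(\Omega)$ as $\delta\to0$ for every $q<\infty$.
\end{theorem}

The entropy production of a solution is
\[
\mathfrak S(U)=\int_\Gamma\rho\bu\cdot\bn\,\bigl(s|_{\Omega^+}-s|_{\Omega^-}\bigr)\,dS .
\]

\begin{theorem}\label{Thm2}
For arbitrary $r_{\rm en}<\rsh<\rex$, every solution $U$ of Problem \ref{Prob} satisfies $\mathfrak S(U)\le\mathfrak S(U_0)$. Equality holds only if $U=U_0$.
\end{theorem}

\begin{remark}
The constant $R_*$ is independent of the inflow, but it is not explicit. It serves to make the Mach number at the exit small. We do not decide whether $U_0$ is unique in short cones, nor whether it is unique among solutions with $u_r>0$ everywhere.
\end{remark}

\section{Reformulation of Theorem \ref{Thm1} via a stream function}\label{S3}

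\subsection{The free boundary problem}
Until the proof of Proposition \ref{PropB} is complete, we choose units in which $\rex=1$ and $U^+$ has density and speed $1$ at $r=1$. We subtract a constant from $s$ so that $s^+=0$. Let $M$ be the Mach number of $U^+$ at $r=1$. We assume $\rsh\le\frac14$, and we note that $M\le\rsh^2$ by (B2). Bars denote quantities belonging to $U^+$.

A constant is called \emph{universal} if it depends only on $\gamma$ and $\phi_0$, and $C$ denotes universal constants. The symbols $O(\cdot)$ and $o(\cdot)$ refer to the limit $\delta\to0$ with the background solution fixed. The constants implied in them need not be universal. We fix the H\"older exponent $\alpha=\frac14$.

On the unit sphere we use the area-preserving coordinates
\[
y=2\sin\tfrac\phi2\,(\cos\theta,\sin\theta)\in\D=\{|y|<2\sin\tfrac{\phi_0}2\}.
\]
With $k=(1-|y|^2/4)^{-1}$ we have $\sin^2\phi=|y|^2/k$ and $\frac12|y|^2=1-\cos\phi$. In the equations for $V$ and $\zeta$ below, $\nabla$, $\dv$ and $\Delta$ are the Euclidean operators in $y$. The mean over $\D$ is written $\av{\cdot}$. A vector field is \emph{equivariant} if it has the form $V=v(r,|y|)\,y$. For such a field,
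\begin{equation}\label{equi}
\nabla\dv V=\Delta V,\qquad v(r,|y|)=\int_0^1(\dv V)(r,ty)\,t\,dt .
\end{equation}

Given an equivariant $V$, define the stream function and the mass flux $\bmm=\rho\bu=m_r\mathbf e_r+m_\phi\mathbf e_\phi$ by
\[
\psi=\tfrac12|y|^2+y\cdot V,\qquad m_r=\frac{1+\dv V}{r^2},\qquad m_\phi=-\frac{\partial_r\psi}{r\sin\phi}.
\]
Then $\bmm$ is divergence free in $\R^3$, it is tangent to the level sets of $\psi$, and $m_\phi^2=k|\partial_rV|^2/r^2$. It is of class $C^{1,\alpha}$, also on the axis, if $V\in C^{2,\alpha}$. The slip condition holds if $V=0$ on the wall. There $\psi=\pw:=1-\cos\phi_0$.

We take $s=S(\psi)$, with $S$ to be chosen. The relation $B=B_0$ for $\tau=1/\rho$ reads
\begin{equation}\label{Bern}
e^s\tau^{1-\gamma}+\tfrac{\gamma-1}2M^2\bigl(|\bmm|^2\tau^2-1\bigr)=1 .
\end{equation}
Let $\tau=\cT(|\bmm|^2,s)$ be its subsonic branch. Then $p=\pex e^s\tau^{-\gamma}$. For $|\bmm|$ in a bounded range, $|s|\le1$ and $M$ small,
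\begin{equation}\label{lowM}
\cT(|\bmm|^2,s)=e^{s/(\gamma-1)}+M^2h(M^2,|\bmm|^2,s),
\end{equation}
where $h$ is smooth and depends only on $\gamma$.

The mass and energy equations now hold identically. Since $B$ is constant,
\[
\rho(\bu\cdot\nabla_\bx)\bu+\nabla_\bx p=-\rho\,(\bu\times\curl\bu+T\nabla_\bx s).
\]
Moreover
\[
\curl\bu=-\frac1r\Bigl[\partial_r\Bigl(\frac{\tau\,\partial_r\psi}{\sin\phi}\Bigr)+\frac1{r^2}\partial_\phi\Bigl(\frac{\tau\,\partial_\phi\psi}{\sin\phi}\Bigr)\Bigr]\mathbf e_\theta .
\]
Off the axis we therefore have
\begin{equation}\label{resid}
\rho(\bu\cdot\nabla_\bx)\bu+\nabla_\bx p=-\frac{y\cdot\cE}{r^2|y|^2}\,\nabla_\bx\psi,
\end{equation}
where
\begin{equation}\label{defE}
\cE=k\,\partial_r(\tau\,\partial_rV)+r^{-2}\nabla\bigl(\tau(1+\dv V)\bigr)+r^2\rho T\,S'(\psi)\,y .
\end{equation}
Thus $\cE=0$ implies the Euler system, also at stagnation points.

Write the shock as $r=f(y)=\rsh+\zeta(y)$, with $\zeta$ radial. On it we impose $V=0$,
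\begin{equation}\label{shock}
\nabla\zeta+\frac{k\tau\,\partial_rV}{u^-(f)-u_r}=0,
\end{equation}
and
\begin{equation}\label{sigma}
S(\tfrac12|y|^2)=\sigma(y):=\Sigma\bigl(\rsh+\zeta,\ |\nabla\zeta|^2/k\bigr).
\end{equation}
The condition $V=0$ makes $\psi$ continuous across the shock, and hence also the normal mass flux. Condition \eqref{shock} is the continuity of the tangential velocity. By \eqref{sigma}, our downstream state has the same entropy as the state given by the Rankine--Hugoniot conditions. The two states also share the normal mass flux, the tangential velocity and $B$. Near $U^+$ these quantities determine the density, because the normal velocity is subsonic. Hence conditions (b) and (d) of Definition \ref{Def} hold whenever $V$ and $\zeta$ are $C^1$-small near the shock.

By \eqref{Bern}, the condition $p=\pex$ is equivalent to $|\bmm|=\mathfrak m(s)$, where $\mathfrak m$ is smooth near $0$, $\mathfrak m(0)=1$ and $b:=-\mathfrak m'(0)>0$. So the exit condition is
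\begin{equation}\label{exit}
1+\dv V-\sqrt{\mathfrak m(s)^2-k|\partial_rV|^2}=0\quad\text{on }r=1 .
\end{equation}

We fix the domain by the substitution $r=x+\chi_0(x)\zeta(y)$, where $\chi_0$ is smooth, $\chi_0(\rsh)=1$, and $\chi_0=0$ for $x\ge\frac12$. From now on $V$ is a function on $Q=(\rsh,1)\times\D$. In \eqref{defE} and \eqref{shock}, derivatives are transformed by the chain rule. In linear equations, and wherever $x\ge\frac12$, we write $r$ for $x$.

Let $\cX$ be the space of pairs $(V,\zeta)\in C^{2,\alpha}(\overline Q)\times C^{2,\alpha}(\overline\D)$, with $V$ equivariant and $\zeta$ radial, such that
\[
V=0\ \text{ for }x=\rsh,\qquad V=\Delta V=0\ \text{ and }\ \nabla\zeta=0\ \text{ for }y\in\partial\D .
\]
Let $\cY$ be the space of triples $(F_1,F_2,F_3)\in C^\alpha(\overline Q)\times C^{1,\alpha}(\overline\D)\times C^{1,\alpha}(\overline\D)$, with $F_1,F_2$ equivariant and $F_3$ radial, such that $F_1=F_2=\nabla F_3=0$ for $y\in\partial\D$.

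\subsection{The eddy}
Let $\HH=\{z\in\R^2:z_2>0\}$ and $B_R^+=\HH\cap\{|z|<R\}$. Let $\cG$ be the Green operator of $-\Delta_z$ in $\HH$ with the Dirichlet condition. Let $J_n$ denote the Bessel functions, and let $a$ be the first positive zero of $J_1$. The Lamb--Chaplygin dipole is
\[
\Phi_L(z)=
\begin{cases}
z_2-\dfrac{2J_1(|z|)}{J_0(a)}\,\dfrac{z_2}{|z|},&|z|\le a,\\[2ex]
a^2z_2/|z|^2,&|z|\ge a.
\end{cases}
\]
It satisfies $\Phi_L=\cG\omega_L$ with $\omega_L=(\Phi_L-z_2)_+$, and $\{\Phi_L>z_2\}=B_a^+$. Also $\partial_2\Phi_L(0)=1-1/J_0(a)>3$. Fix $Z\in C_c^\infty(B_a^+)$ with $\int Z\,\partial_1\Phi_L\,dz=1$.

\begin{lemma}\label{Lamb}
There are absolute constants $\varepsilon_0,C_L>0$ with the following property. Let $e$ be a Lipschitz function on $\overline{B_{2a}^+}$ with $e=0$ on $\{z_2=0\}$ and $\|\nabla e\|_\infty\le\varepsilon_0$. Then there are a number $\lambda[e]$ and a function $\omega[e]$ on $\overline\HH$ such that
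\begin{equation}\label{omega}
\omega=0\ \text{ on }\{z_2=0\}\text{ and outside }B_{2a}^+,\qquad \|\nabla\omega\|_\infty\le C_L,
\end{equation}
and
\[
\omega=(\cG\omega+e-z_2)_++\lambda Z\ \text{ in }B_{2a}^+,\qquad \|\nabla(\cG\omega-\Phi_L)\|_{L^\infty(\HH)}\le C_L\|\nabla e\|_\infty .
\]
The pair $(\omega,\lambda)\in C^0\times\R$ depends continuously on $e\in C^0$.
\end{lemma}

\begin{proof}
We first find all bounded solutions of $-\Delta w=\mathbf 1_{B_a^+}w$ in $\HH$ that vanish on $\partial\HH$. The $n$th sine coefficient of $w$ is a multiple of $J_n(|z|)$ for $|z|<a$, and of $|z|^{-n}$ for $|z|>a$. The two can be matched nontrivially only if
\[
0=aJ_n'(a)+nJ_n(a)=aJ_{n-1}(a).
\]
This forces $n=2$, since $J_0(a)\neq0$ and the first positive zero of $J_i$ exceeds $a$ for $i\ge2$. Hence $w$ is a multiple of $w_0=\partial_1\Phi_L$, and $w_0=\cG(\mathbf 1_{B_a^+}w_0)$.

Now consider, on $L^4(B_{2a}^+)\times\R\times C^0(\overline{B_{2a}^+})$, the map
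\[
(\omega,\lambda,e)\mapsto\Bigl(\omega-(\cG\omega+e-z_2)_+-\lambda Z,\ \int(\omega-\omega_L)Z\Bigr)\in L^4(B_{2a}^+)\times\R .
\]
The operator $\cG$ is bounded from $L^4(B_{2a}^+)$ to $C^1(\overline\HH)$, and $\{\Phi_L=z_2\}$ has measure zero. So the map is strictly differentiable at $(\omega_L,0,0)$. Its derivative in $(\omega,\lambda)$ is
\[
(\omega,\lambda)\mapsto\Bigl(\omega-\mathbf 1_{B_a^+}\cG\omega-\lambda Z,\ \int\omega Z\Bigr),
\]
which is Fredholm of index zero. If $(\omega,\lambda)$ is in its kernel, testing the first component with $w_0$ gives $\lambda=0$. Then $\omega$ is a multiple of $\mathbf 1_{B_a^+}w_0$, and the second component gives $\omega=0$.

The implicit function theorem yields $(\omega,\lambda)$ as a Lipschitz function of $e\in C^0$. The estimate for $\cG\omega-\Phi_L$ follows. The equation then shows that $\omega$ is Lipschitz and vanishes on $\{z_2=0\}$. Since $\Phi_L-z_2\le-\frac59z_2$ for $|z|\ge\frac32a$, it also vanishes for $|z|\ge\frac32a$ if $\varepsilon_0$ is small.
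\end{proof}

We place a dipole of size $\delta$ on the wall, at distance $d$ from the exit. Set
\[
z=\frac1\delta\Bigl(r-1+d,\ \frac{\cos\phi-\cos\phi_0}{\sin\phi_0}\Bigr),\qquad
\Phi=\frac{y\cdot V}{\delta\sin\phi_0}.
\]
Then
\begin{equation}\label{inz}
\psi-\pw=\delta\sin\phi_0\,(\Phi-z_2),\qquad m_r=\frac{1-\partial_2\Phi}{r^2},\qquad m_\phi=-\frac{\sin\phi_0}{r\sin\phi}\,\partial_1\Phi .
\end{equation}
For a function $\omega(z)$ we write
\[
\bF[\omega]=\frac{\sin\phi_0}{\delta\sin^2\phi}\,\omega(z)\,y .
\]

Condition \eqref{sigma} prescribes $S$ only on $[0,\pw]$. We choose $S=S_1+S_2$. The function $S_1$ is given by \eqref{sigma} on $[0,\pw]$ and is constant on $[\pw,\infty)$, and
\begin{equation}\label{S2def}
S_2(\psi)=\frac{(\psi-\pw)_+^2}{2\delta^2\,\bar T(1)\sin^2\phi_0},\qquad \bar T(1)=\frac1{\gamma(\gamma-1)M^2}.
\end{equation}
With this choice, $\cE$ and the left sides of \eqref{shock} and \eqref{exit} are determined by $(V,\zeta)$. Since $\nabla\zeta=0$ on $\partial\D$, we have $S'(\pw)=0$.

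\subsection{Outline of the proof of Theorem \ref{Thm1}}
Let $Q_1=(\frac12,1)\times\D$. For $P\in\overline{Q_1}$, let $\ell(P)$ be $\delta$ plus the distance, in the variables $(r,y)$, from $P$ to the circle $\mathcal C=\{1-d\}\times\partial\D$. Thus $\ell$ is comparable to $\delta(1+|z|)$. For $n\in\{0,1,2\}$ and $\nu\ge0$, put
\[
\|F\|_n^{(\nu)}=\sum_{i\le n}\sup\ell^{\nu+i}|D^iF|+\sup_{P\ne P'}\min\{\ell(P),\ell(P')\}^{\nu+n+\alpha}\frac{|D^nF(P)-D^nF(P')|}{|P-P'|^\alpha}.
\]
We use these norms on $Q_1$ and on the exit. The exponent $\nu$ is additive under products.

Fix smooth functions $\chi(r)$ and $\chi_1(r)$ such that $\chi=0$ for $r\le\frac58$, $\chi=\chi_1+1-\chi_1=1$ for $r\ge\frac34$, $\chi_1=0$ for $r\le\frac34$, and $\chi_1=1$ for $r\ge\frac78$. We look for solutions of the form
\begin{equation}\label{class}
V=\chi V^0+V^1,\qquad \|V^0\|_2^{(0)}\le C_0\delta,\qquad \|(V^1,\zeta)\|_\cX\le C_1\delta,
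\end{equation}
where $V^0$ is equivariant on $Q_1$ and $V^0=\Delta V^0=0$ on the wall. The constant $C_0$ will be universal, but $C_1$ will not. Let $\varepsilon_1=\min\{\frac1{10},(2\|Z\|_{L^1})^{-1}\}$.

\begin{proposition}\label{PropA}
There are universal constants $C_0$, $R\ge3a$, $d_0\in(0,\frac1{16}]$, $r_*\in(0,\frac14]$ and $K$ with the following property. If $\rsh\le r_*$, then there is $C_1$ such that, for all small $\delta$, there are $d\in[K\delta,d_0]$, $\lambda\in\R$ and $(V,\zeta)$ as in \eqref{class} such that:
\begin{itemize}
\item[(a)] $\cE=-\lambda\bF[Z]$ in $Q$, and \eqref{shock} and \eqref{exit} hold;
\item[(b)] $\|\nabla(\Phi-\Phi_L)\|_{L^\infty(B_R^+)}\le\varepsilon_1$, and $\{\psi>\pw\}\subset\{z\in B_{2a}^+\}$;
\item[(c)] $\l\,$-alternative: $\lambda\le0$ if $d=d_0$, $\lambda\ge0$ if $d=K\delta$, and $\lambda=0$ otherwise.
\end{itemize}
The constant $r_*$ may be decreased and $K$ may be increased.
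\end{proposition}

\begin{proposition}\label{PropB}
Let $r_*$ be small enough and $K$ large enough, both universal. For small $\delta$, every solution satisfying \eqref{class} and parts (a), (b) of Proposition \ref{PropA} has $\lambda>0$ if $d=d_0$, and $\lambda<0$ if $d=K\delta$.
\end{proposition}

Together the two propositions give $\lambda=0$, and hence a solution of Problem \ref{Prob}.

\section{Proof of Proposition \ref{PropA}}\label{S4}

\subsection{Linear problems}
Let $\sigma_0=\partial_r\Sigma(\rsh,0)>0$, let $\bar M(r)$ be the Mach number of $U^+$, and set
\[
\cL V=k\,\partial_r(\bar\tau\,\partial_rV)+\beta\,\Delta V,\qquad \beta(r)=\frac{\bar\tau}{r^2(1-\bar M^2)} .
\]
The expression \eqref{defE} vanishes for every $\zeta$ when $V=0$ and $S$ is constant. So $\zeta$ enters its linearization only through $\sigma$. If $S_2$ is omitted, the linearization at $(V,\zeta)=(0,0)$ of $\cE$ and of the left sides of \eqref{shock} and \eqref{exit} is therefore
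\[
L(V,\zeta)=\Bigl(\cL V+g\sigma_0\nabla\zeta,\ \ \nabla\zeta+c_0k\,\partial_rV|_{r=\rsh},\ \ \dv V|_{r=1}+b\sigma_0\zeta\Bigr).
\]
Here
\[
g(r)=\frac{\bar\tau}{(\gamma-1)r^2(1-\bar M^2)}+r^2\bar\rho\bar T>0,\qquad c_0=\frac{\bar\tau}{u^--\bar u}\Big|_{r=\rsh}>0 .
\]
We have used $\partial_s\cT=\tau/((\gamma-1)(1-\bar M^2))$ and $\partial_{|\bmm|}(|\bmm|\cT)=\tau/(1-\bar M^2)$ at $U^+$, which follow from \eqref{Bern}. By (B2), the coefficients of $\cL$ on $Q_1$ obey universal bounds.

\begin{lemma}\label{Dir}
Let $r_1\in\{\rsh,\frac12\}$. Let $F\in C^\alpha$ be equivariant and vanish on the wall. Let $G\in C^{1,\alpha}(\overline\D)$ be radial with $\nabla G=0$ on $\partial\D$. Then the problem
\begin{equation}\label{DirP}
\begin{gathered}
\cL V=F\ \text{ in }(r_1,1)\times\D,\qquad \dv V=G-\av G\ \text{ on }r=1,\\
V=0\ \text{ on the wall and on }r=r_1
\end{gathered}
\end{equation}
has a unique equivariant solution, which is $C^{2,\alpha}$ up to the boundary and satisfies $\Delta V=0$ on the wall. If $r_1=\frac12$, then
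\begin{equation}\label{DirE}
\|V\|_2^{(0)}+|\av G|\le C\delta^{-1/2}\bigl(\|F\|_0^{(5/2)}+\|G\|_1^{(3/2)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{equi}, the exit condition is the Dirichlet condition
\[
V=V_1(y):=y\int_0^1\bigl(G(ty)-\av G\bigr)\,t\,dt .
\]
We have $\Delta V_1=\nabla G$, and $V_1=\Delta V_1=0$ on $\partial\D$. So $V_1\in C^{2,\alpha}(\overline\D)$. The operator $\cL$ acts on each component separately and satisfies the maximum principle. Thus there is a unique continuous solution, and it is equivariant.

Schauder theory \cite[Chapter 6]{GT} gives the regularity away from the two edges. Near the wall, let $w=y\cdot V$ and $\mu=\frac12|y|^2$. Then
\begin{equation}\label{scalar}
k^{-1}y\cdot\cL V=\partial_r(\bar\tau\,\partial_rw)+\beta\sin^2\phi\;\partial_\mu^2w .
\end{equation}
Reflect $w$ oddly across $\mu=\pw$. The evenly reflected coefficients are Lipschitz. By the compatibility conditions, the reflected right side is $C^\alpha$ and the reflected boundary values are $C^{2,\alpha}$. The edges have now become points of a flat boundary, so Schauder theory applies there too. The equation gives $\Delta V=0$ on the wall.

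For \eqref{DirE} we may assume $\|F\|_0^{(5/2)}+\|G\|_1^{(3/2)}=\delta^{3/2}$. Let $t(y)=\dist(y,\partial\D)$, so that $\ell\ge\delta+t$. Then $\int_\D|G|\le C\delta$. This gives $|\av G|+\sup|V_1|\le C\delta$, and then $\|V_1\|_2^{(0)}\le C\delta$.

The radial solution of $-\Delta W=\delta^{3/2}(\delta+t)^{-5/2}$ with $W=0$ on $\partial\D$ satisfies
\[
0\le W\le C\int_0^\infty t\,\delta^{3/2}(\delta+t)^{-5/2}\,dt\le C\delta .
\]
Using $C(W+\delta)$ as a barrier, we get $|V|\le C\delta$. Since $\ell^2\cdot\delta^{3/2}\ell^{-5/2}\le\delta$, the local Schauder estimates at scale $\ell(P)$ around each point $P$ give \eqref{DirE}.
\end{proof}

\begin{lemma}\label{Iso}
The operator $L:\cX\to\cY$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $L_0$ be obtained from $L$ by dropping $g\sigma_0\nabla\zeta$ in the first component and replacing $\zeta$ by $\av\zeta$ in the third. Since $\av{\dv V}=0$, the equation $L_0(V,\zeta)=(F_1,F_2,F_3)$ first gives $b\sigma_0\av\zeta=\av{F_3}$. Then Lemma \ref{Dir} gives $V$, and the second component gives $\nabla\zeta$. So $L_0$ is an isomorphism. As $L-L_0$ is compact, it remains to show that $L$ is injective.

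Let $L(V,\zeta)=0$. Let $E$ be an equivariant eigenfield, with $-\Delta E=\Lambda kE$, $E=0$ on $\partial\D$ and $\Lambda>0$. Put
\[
v(r)=\int_\D kV\cdot E\,dy,\qquad \xi=\int_\D\nabla\zeta\cdot E\,dy .
\]
Test the first two equations, and the gradient of the third, with $E$. This gives
\[
(\bar\tau v')'=\beta\Lambda v-g\sigma_0\xi,\qquad v(\rsh)=0,\qquad c_0v'(\rsh)=-\xi,\qquad \Lambda v(1)=b\sigma_0\xi .
\]
If $\xi<0$, the first three relations show that $v$ is increasing, so $v(1)>0$. This contradicts the fourth. Likewise $\xi>0$ is impossible. Hence $\xi=0$ and $v\equiv0$. The eigenfields are complete, so $V=0$ and $\nabla\zeta=0$. The third equation then gives $\zeta=0$.
\end{proof}

If $\omega$ satisfies \eqref{omega}, then $\|\bF[\omega]\|_0^{(5/2)}\le C\delta^{3/2}$. By \eqref{DirE} we can therefore \emph{fix a universal constant} $C_0$ such that the solution of \eqref{DirP} in $Q_1$ satisfies $\|V\|_2^{(0)}\le C_0\delta$ whenever
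\begin{equation}\label{data}
F=-\bF[\omega]+F',\qquad \|F'\|_0^{(5/2)}+\|G\|_1^{(3/2)}\le\kappa\,\delta^{3/2},
\end{equation}
with $\kappa\le1$.

\begin{lemma}\label{Approx}
Given $R,\varepsilon>0$, there is $\kappa\in(0,1]$, depending only on $R,\varepsilon,\gamma,\phi_0$, with the following property. If $M,\,d,\,\delta/d\le\kappa$ and \eqref{omega} and \eqref{data} hold, then the solution of \eqref{DirP} in $Q_1$ satisfies
\[
\|\nabla(\Phi-\cG\omega)\|_{L^\infty(B_R^+)}\le\varepsilon/2 .
\]
\end{lemma}

\begin{proof}
Suppose not, and take counterexamples with $\kappa\to0$. Their domains in the variable $z$ exhaust $\HH$. The functions $\Phi$ are uniformly bounded, and they are bounded in $C^{2,\alpha}$ on compact subsets of $\overline\HH$. Along a subsequence, $\omega\to\omega_\infty$ uniformly and $\Phi\to\Phi_\infty$ in $C^2_{\rm loc}(\overline\HH)$. By \eqref{scalar}, $-\Delta_z\Phi_\infty=\omega_\infty$, and $\Phi_\infty=0$ on $\partial\HH$. As $\Phi_\infty$ is bounded, it equals $\cG\omega_\infty$. This is a contradiction.
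\end{proof}

\subsection{Nonlinear terms}
Define $N=(N_1,N_2,N_3)$ by writing $\cE$ and the left sides of \eqref{shock} and \eqref{exit} together as
\begin{equation}\label{defN}
L(V,\zeta)+\bigl(\bF[(\Phi-z_2)_+]+N_1,\ N_2,\ N_3\bigr).
\end{equation}

\begin{lemma}\label{Nonlin}
There is a universal $R\ge3a$ with the following property. Let $M$ and $1/K$ be smaller than a universal constant, let $d_0\le\frac1{16}$, and let $C_1$ be arbitrary. For small $\delta$, for $d\in[K\delta,d_0]$ and for $(V,\zeta)$ as in \eqref{class}, we have $\{\psi>\pw\}\subset\{z\in B_R^+\}$, $N\in\cY$, and
\begin{align}
\|\chi_1N_1\|_0^{(5/2)}&\le\bigl(C(M^2+d_0)+o(1)\bigr)\delta^{3/2},\label{N1}\\
\|N_3\|_1^{(3/2)}&\le\bigl(CK^{-1/2}+o(1)\bigr)\delta^{3/2},\label{N3}\\
\|(1-\chi_1)N_1\|_{C^\alpha}+\|N_2\|_{C^{1,\alpha}}&=o(\delta).\label{N2}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1.} By \eqref{class}, $|DV|\le C/(1+|z|)+o(1)$ in $Q_1$, and $|DV|=o(1)$ in the rest of $Q$. The quotient $\Phi/z_2$ is the mean of $\partial_2\Phi=-\dv V$ over the vertical segment from $(z_1,0)$ to $z$. It is therefore less than $\frac12$ for $|z|\ge R$, with a universal $R$. By \eqref{inz}, this proves the first claim. We require $K\ge2R$. Then $B_R^+$ corresponds to a region in which $\frac78<r<1$.

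In $Q_1$ the flux $|\bmm|$ has a universal bound, so \eqref{lowM} applies. The function
\[
s_2:=S_2(\psi)=\frac{(\Phi-z_2)_+^2}{2\bar T(1)}
\]
is supported in $\overline{B_R^+}$. Its $C^{1,1}$ norm in the variable $z$ is at most $CM^2$. In the rest of $Q$ the state is close to $U^+$. So all expressions are defined.

\textbf{Step 2.} We treat $S_1$. Write $V=vy$, $\vartheta=\sqrt{1+2v}$ and $H=\vartheta y$, and extend $\zeta$ and $\sigma$ by constants outside $\D$. Then $\psi=\frac12|H|^2$, so
\[
S_1(\psi)=\sigma\circ H,\qquad S_1'(\psi)\,y=\vartheta^{-1}(\nabla\sigma)\circ H .
\]
By \eqref{equi} and \eqref{class}, $H$ is uniformly Lipschitz and $|\vartheta-1|=O(\delta)$. Moreover $D(H-y)$ is $O(\delta)$ in the norm $\|\cdot\|_0^{(1)}$ on $Q_1$, and in $C^\alpha$ on $\{x\le\frac78\}$.

We have $\sigma=\sigma_0\zeta+\tilde\sigma$ with $\|\tilde\sigma\|_{C^{1,\alpha}}=O(\delta^2)$. The gradients of $\zeta$ and $\tilde\sigma$ vanish on $\partial\D$. So after the extension, $\nabla\tilde\sigma$ is still $O(\delta^2)$ in $C^\alpha$, and $\nabla\zeta$ has Lipschitz constant $O(\delta)$. The function $(\nabla\zeta)\circ H-\nabla\zeta$ is thus $O(\delta^2)$ uniformly and has Lipschitz constant $O(\delta)$. By interpolation,
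\begin{equation}\label{comp}
\|\sigma\circ H-\sigma_0\zeta\|_{C^\alpha}+\|(\nabla\sigma)\circ H-\sigma_0\nabla\zeta\|_{C^\alpha}=O(\delta^{2-\alpha})=o(\delta^{3/2}).
\end{equation}

\textbf{Step 3.} On $\{x\le\frac78\}$, $V$ is $O(\delta)$ in $C^{2,\alpha}$ and $s_2=0$. Taylor's formula and \eqref{comp} give \eqref{N2}.

To prove \eqref{N1}, we first replace $S$ by $0$ in \eqref{defE}. By \eqref{lowM}, the result differs from $\cL V$ by $M^2$ times a sum of products of $DV$ with $DV$ or $D^2V$. The coefficients are smooth functions of $(r,y,DV)$ with universal bounds. A product of two factors from $V^0$ has norm $\|\cdot\|_0^{(3)}\le C\delta^2$. Since $\ell\ge\delta$, it has norm $\|\cdot\|_0^{(5/2)}\le C\delta^{3/2}$. A product with a factor from $V^1$ is $O(\delta^2)$ in $\|\cdot\|_0^{(2)}$.

Next we restore $S_2$. By Step 1, this changes the first two terms of \eqref{defE} by at most $CM^2\delta^{3/2}$ in $\|\cdot\|_0^{(5/2)}$. The third term becomes
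\[
r^2\rho T\,S_2'(\psi)\,y=\frac{r^2\,p\,\sin^2\phi}{\pex\sin^2\phi_0}\;\bF[(\Phi-z_2)_+].
\]
The factor in front differs from $1$ by at most $C(M^2+d_0)+o(1)$, in the $C^\alpha(B_R^+)$ norm in $z$.

Finally we restore $S_1$. This adds $g\sigma_0\nabla\zeta$, the errors in \eqref{comp}, and products. In each product, one factor is $O(\delta)$ in $C^\alpha$ and comes from $\sigma$, and another is $O(\delta)$ in $\|\cdot\|_0^{(2)}$. So these products are $O(\delta^2)$ in $\|\cdot\|_0^{(2)}$. This proves \eqref{N1}.

On the exit, $s=\sigma\circ H$ and
\[
N_3=1-\sqrt{\mathfrak m(s)^2-k|\partial_rV|^2}-b\sigma_0\zeta .
\]
By Step 2, $1-\mathfrak m(s)-b\sigma_0\zeta$ is $o(\delta^{3/2})$ in $\|\cdot\|_1^{(3/2)}$. The rest of $N_3$ is quadratic in $\partial_rV$. On the exit $\ell\ge K\delta$, so $|\partial_rV|\le C/K+o(1)$ and
\[
\bigl\|\,|\partial_rV^0|^2\bigr\|_1^{(3/2)}\le C(K\delta)^{-1/2}\delta^2 .
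\]
The terms containing $V^1$ are $O(\delta^2)$. This proves \eqref{N3}.

\textbf{Step 4.} On the wall, $V$, $\partial_rV$, $\partial_r^2V$, $\nabla\dv V$, $\nabla\zeta$ and $S'(\psi)$ all vanish. This remains true for the derivatives transformed by the chain rule. Hence $\nabla|\bmm|^2$, $\nabla s$ and $\nabla\tau$ vanish there. It follows that $N_1=N_2=\nabla N_3=0$ for $y\in\partial\D$, so $N\in\cY$.
\end{proof}

\subsection{The fixed point}
\textbf{Step 1} (Constants). We have fixed $C_0$ and $R$. Let $\varepsilon=\min\{\varepsilon_0,\varepsilon_1/(1+C_L)\}$, and take $\kappa$ from Lemma \ref{Approx}. Choose $r_*$, $d_0$ and $1/K$ so small that Lemma \ref{Nonlin} applies, that $M,d_0,1/K\le\kappa$, and that
\[
C(M^2+d_0)+CK^{-1/2}\le\kappa/2
\]
in \eqref{N1} and \eqref{N3}. All these choices are universal.

\textbf{Step 2} (The iteration map). Let $\mathcal I$ be the set of Lipschitz functions $e$ on $\overline{B_R^+}$ with $e=0$ on $\{z_2=0\}$ and $\|\nabla e\|_\infty\le\varepsilon$. Let $\mathcal V_d$ and $\mathcal W$ be the sets of $V^0$ and of $(V^1,\zeta)$ allowed in \eqref{class}.

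Given $d\in[K\delta,d_0]$, $e\in\mathcal I$, $V^0\in\mathcal V_d$ and $(V^1,\zeta)\in\mathcal W$, we evaluate $N$ at $(\chi V^0+V^1,\zeta)$. We take $\omega=\omega[e]$ and $\lambda=\lambda[e]$ from Lemma \ref{Lamb}, and define new values as follows.
\begin{itemize}
\item $\widetilde V^0$ solves \eqref{DirP} in $Q_1$ with $F=-\bF[\omega]-\chi_1N_1$ and $G=-N_3$.
\item $(\widetilde V^1,\widetilde\zeta)=-L^{-1}\bigl([\cL,\chi]\widetilde V^0+(1-\chi_1)N_1,\ N_2,\ \av{N_3}\bigr)$.
\item $\widetilde e=\widetilde\Phi-\cG\omega$ on $B_R^+$, where $\widetilde\Phi$ corresponds to $\chi\widetilde V^0+\widetilde V^1$.
\item $\widetilde d$ is the point of $[K\delta,d_0]$ closest to $d-\lambda$.
\end{itemize}

By Lemma \ref{Nonlin}, \eqref{data} holds for small $\delta$. So $\widetilde V^0\in\mathcal V_d$. The commutator $[\cL,\chi]\widetilde V^0$ is supported in $\frac58\le r\le\frac34$ and vanishes on the wall. By \eqref{DirE} and \eqref{N2}, the argument of $L^{-1}$ has $\cY$-norm at most $C'\delta+o(\delta)$, with $C'$ universal. We choose $C_1=(C'+1)\|L^{-1}\|$. Then $(\widetilde V^1,\widetilde\zeta)\in\mathcal W$ for small $\delta$.

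The field $\widetilde V^1$ contributes $O(\delta)$ to $\nabla_z\widetilde\Phi$. So Lemma \ref{Approx} gives $\widetilde e\in\mathcal I$.

\textbf{Step 3} (Existence of a fixed point). Fix $\delta$. The set $\mathcal I$ is convex and compact in $C^0$, and $\mathcal V_d$ and $\mathcal W$ are convex and compact in $C^2$. The map of Step 2 is continuous in these topologies. Indeed, $N$ is continuous into $C^0\times C^1\times C^1$, the outputs lie in compact sets, and the linear problems have unique solutions.

The set $\mathcal V_d$ depends on $d$, and we deal with this by a projection. All the $\mathcal V_d$ lie in one closed ball $\mathcal V$ of $C^{2,\alpha}(\overline{Q_1})$. On $\mathcal V$ the $L^2$ and $C^2$ topologies coincide. The ratio of the weights $\ell$ belonging to $d$ and $d'$ tends to $1$ uniformly as $d'\to d$. So $\mathcal V_d$ is continuous in $d$ for the Hausdorff distance. Therefore the nearest-point projection $\pi_d$ of $L^2$ onto $\mathcal V_d$ is jointly continuous in $d$ and its argument.

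Replace the input $V^0$ by $\pi_dV^0$. We obtain a continuous map of the compact convex set $[K\delta,d_0]\times\mathcal I\times\mathcal V\times\mathcal W$ into itself. By Schauder's theorem it has a fixed point. There $V^0=\widetilde V^0\in\mathcal V_d$, so the projection has no effect.

\textbf{Step 4} (Properties of the fixed point). We have $\Phi=\cG\omega+e$ on $B_R^+$. By Lemma \ref{Lamb}, $\|\nabla(\Phi-\Phi_L)\|_{L^\infty(B_R^+)}\le\varepsilon_1$. Since $\Phi_L\le z_2/4$ for $|z|\ge2a$, this and Lemma \ref{Nonlin} give (b). Consequently $\omega=(\Phi-z_2)_++\lambda Z$ everywhere.

Adding the equations for $\chi V^0$ and for $(V^1,\zeta)$ gives
\begin{equation}\label{sum}
L(V,\zeta)=-\bigl(\bF[\omega]+N_1,\ N_2,\ N_3\bigr).
\end{equation}
By \eqref{defN}, this is (a). The equation $\widetilde d=d$ is (c). \qed

\section{Proofs of the theorems}\label{S5}

We use the following unique continuation theorem \cite{AKS}. Let $w$ solve $\dv(A\nabla w)=0$ in a connected open set, where $A$ is symmetric, positive definite and Lipschitz. If $w$ vanishes on an open subset, then $w\equiv0$. Extending $w$ by zero, one gets the same conclusion if $w$ is $C^2$ up to a smooth piece of the boundary and has zero Cauchy data there. This applies to the difference of two $C^2$ solutions of $\dv(\varrho(|\nabla w|^2)\nabla w)=0$, provided the equation is elliptic on the segments joining their gradients.

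\subsection{Proof of Proposition \ref{PropB}}
\textbf{Step 1} (A virial identity). Let $\mathbf R$ be the left side of \eqref{resid}. Then
\[
\dv_\bx\bigl(\rho\bu\,(\bu\cdot\bx)+p\,\bx\bigr)=\rho|\bu|^2+3p+\bx\cdot\mathbf R .
\]
Both $\bu$ and $\bx$ are tangent to the wall. Regard
\[
\Pi=\rho u_r^2+p,\qquad \Theta=\rho|\bu|^2+3p
\]
as functions of $(\bmm,s)$, and integrate over $\Omega\cap\{r>\frac12\}$. We obtain
\begin{equation}\label{vir}
\mathcal P:=\Bigl[r^3\av\Pi\Bigr]_{1/2}^1-\int_{1/2}^1r^2\av\Theta\,dr=\frac1{|\D|}\int\bx\cdot\mathbf R\,d\bx .
\end{equation}
By \eqref{resid}, \eqref{inz} and the equation $\cE=-\lambda\bF[Z]$,
\[
\int\bx\cdot\mathbf R\,d\bx=2\pi\sin\phi_0\,\lambda\,\delta\,(1-d)\Bigl(\int Z\,\partial_1\Phi\,dz+O(\delta)\Bigr).
\]
By (b) and the choice of $\varepsilon_1$, we have $\int Z\,\partial_1\Phi\ge\frac12$. So \emph{$\lambda$ has the same sign as $\mathcal P$.}

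\textbf{Step 2} (Removing the linear terms). The radial flow with mass flux $\bmm_*=r^{-2}\mathbf e_r$, entropy $s_*=\av\sigma$ and Bernoulli constant $B_0$ solves \eqref{Euler}. So it has $\mathcal P=0$. Let $\Pi_*$ and $\Theta_*$ be its values of $\Pi$ and $\Theta$. We may replace $\Pi$ and $\Theta$ in \eqref{vir} by $\Pi-\Pi_*$ and $\Theta-\Theta_*$.

Put $\bmm'=\bmm-\bmm_*$ and $s'=S_1(\psi)-s_*$. On each sphere we have $r^2m_r=\partial_\mu\psi$, and $\psi$ runs from $0$ on the axis to $\pw$ on the wall. Hence $\av{m_r'}=0$ and $\av{m_rs'}=0$. The second identity gives
\[
\av{s'}=-r^2\av{m_r's'} .
\]
Also $\Pi$ and $\Theta$ are even in $m_\phi$. So the linear terms of their Taylor expansions at $(\bmm_*,s_*)$ have means that are zero or quadratic.

At fixed $s$, Bernoulli's law gives $dp=-|\bmm|\,d(\tau|\bmm|)$. By \eqref{lowM}, the Hessians in $(m_r,m_\phi)$ at $s=s_*$ therefore satisfy
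\[
|D^2_\bmm\Pi-\operatorname{diag}(1,-1)|+|D^2_\bmm\Theta+I|\le CM^2+o(1)
\]
throughout the relevant range of $\bmm$. Furthermore,
\[
\partial_s\Theta=-3\rho T-2|\bmm|^2\partial_s\cT<0,
\]
and $s=S_1(\psi)+s_2$ with $s_2\ge0$. Take $M$ universally small, and absorb the mixed terms $|s'||\bmm'|$ by Young's inequality. We get
\begin{align}
\av{\Theta-\Theta_*}&\le-\tfrac14\av{|\bmm'|^2}+O(\|\sigma\|_\infty^2),\label{T1}\\
|\av{\Theta-\Theta_*}|+|\av{\Pi-\Pi_*}|&=O\bigl(\av{|\bmm'|^2}+\av{s_2}+\|\sigma\|_\infty^2\bigr).\label{T2}
\end{align}
On the exit, where $s_2=0$, we also get
\begin{equation}\label{T3}
\av{\Pi-\Pi_*}\le\av{m_r'^2}-\tfrac14\av{m_\phi^2}+O(\|\sigma\|_\infty^2).
\end{equation}

\textbf{Step 3} (The case $d=d_0$). Take any sequence of solutions with $\delta\to0$. By \eqref{class}, a subsequence of $\delta^{-1}(V,\zeta)$ converges in $C^2$, locally away from the circle $\mathcal C$, to a bounded pair $(V_\infty,\zeta_\infty)$. By \eqref{defN} and Lemma \ref{Nonlin}, $L(V_\infty,\zeta_\infty)=0$ away from $\mathcal C$.

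The singularity on $\mathcal C$ is removable. Indeed, divide \eqref{scalar} by $\sin^2\phi$ and reflect oddly. Then $y\cdot V_\infty$ becomes a bounded solution, in a punctured disc, of a planar elliptic equation in divergence form with Lipschitz coefficients and $C^\alpha$ right side. A point has zero capacity in the plane. Hence $(V_\infty,\zeta_\infty)\in\cX$, and it is zero by Lemma \ref{Iso}.

It follows that $\|\sigma\|_\infty=o(\delta)$, and that $|\bmm'|=o(\delta)$ on $r=\frac12$ and on $r=1$. By \eqref{T2}, the boundary terms in $\mathcal P$ are $o(\delta^2)$. By (b), $\partial_2\Phi\ge2$ on a fixed neighborhood of $z=0$. So by \eqref{inz}, $\int r^2\av{|\bmm'|^2}\,dr\ge c_1\delta^2$ with $c_1>0$. Now \eqref{T1} gives
\[
\mathcal P\ge\tfrac14c_1\delta^2-o(\delta^2)>0 .
\]

\textbf{Step 4} (The case $d=K\delta$). By \eqref{class} we have $|\bmm'|=O(\delta/\ell)$ and $\|\sigma\|_\infty=O(\delta)$. So \eqref{T2} shows that the volume term in $\mathcal P$ and the boundary term at $r=\frac12$ are $O(\delta^2|\log\delta|)$.

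On the exit, $|m_\phi|\le C/K+o(1)$, and \eqref{exit} gives $|m_r'|\le m_\phi^2+O(\delta)$. For $K$ universally large, \eqref{T3} yields
\begin{equation}\label{low}
\mathcal P\le-\tfrac18\av{m_\phi^2}\big|_{r=1}+O(\delta^2|\log\delta|).
\end{equation}
It suffices to show that $\delta^{-1}\av{m_\phi^2}|_{r=1}$ stays bounded away from zero.

Suppose that it tends to zero along a sequence $\delta\to0$. A subsequence of $\Phi$ converges in $C^2_{\rm loc}$, on the quadrant $\{z_1\le K,\ z_2\ge0\}$, to a function $\Phi_\infty$. By \eqref{inz}, $\partial_1\Phi_\infty=0$ on $\{z_1=K\}$. The limit of \eqref{exit} then gives $\partial_2\Phi_\infty=0$ there. Since $\Phi_\infty(K,0)=0$, the Cauchy data of $\Phi_\infty$ on $\{z_1=K\}$ vanish.

In the connected part $\{|z|>2a\}$ of the quadrant, both $\Psi=\Phi_\infty-z_2$ and $\Psi=-z_2$ solve
\[
\dv_z\bigl(\cT(|\nabla_z\Psi|^2,0)\,\nabla_z\Psi\bigr)=0 .
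\]
This equation is uniformly elliptic by \eqref{lowM}. By unique continuation, $\Phi_\infty=0$ for $|z|>2a$. But (b) gives $\Phi_\infty\ge(\frac19-\frac1{10})z_2$ for $2a<|z|<3a$. This contradiction and \eqref{low} show that $\mathcal P<0$ for small $\delta$. \qed

\subsection{Proof of Theorem \ref{Thm1}}
The next lemma is needed for both theorems. It assumes no symmetry.

\begin{lemma}\label{UC}
Let $U$ solve Problem \ref{Prob}. Suppose that on a cross-section $\{r=r_1\}$, with $\max f\le r_1\le\rex$, the density and pressure of the subsonic flow are constant and its velocity is a positive constant multiple of $\mathbf e_r$. Then $U$ is a radial solution with constant entropy on $\{\max f\le r\le\rex\}$.
\end{lemma}

\begin{proof}
Consider a thin shell in $\{\max f\le r\le\rex\}$ adjacent to $\{r=r_1\}$. In it $u_r>0$, and every streamline meets $\{r=r_1\}$. So $s$ is constant in the shell. Since $B$ is constant too, $\bu\times\curl\bu=\mathbf 0$. Thus $\curl\bu=\eta\rho\bu$ with $\eta$ continuous. Taking the divergence in the sense of distributions shows that $\eta$ is constant along streamlines. On $\{r=r_1\}$ the tangential velocity vanishes, so $\mathbf e_r\cdot\curl\bu=0$ and $\eta=0$ there. Hence the flow in the shell has a $C^2$ potential.

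This potential and that of the radial solution with the same state at $r_1$ solve the same subsonic potential equation. They have the same Cauchy data on $\{r=r_1\}$. By unique continuation they agree in a thin shell. So the set of radii at which the hypothesis holds is open and closed in $[\max f,\rex]$, and the lemma follows.
\end{proof}

Let $R_*=1/r_*$, with $r_*$ as in Propositions \ref{PropA} and \ref{PropB}. For small $\delta$, the solution given by Proposition \ref{PropA} has $\lambda=0$. By \eqref{resid} it solves the Euler system off the axis, and by continuity also on the axis.

This flow is of class $C^{1,\alpha}$ up to the boundary. It satisfies the jump conditions, the slip condition and the exit condition, as explained in Section \ref{S3}. It is subsonic. Indeed, for $r\ge\frac12$ the speed has a universal bound while $c$ is comparable to $1/M$, and for $r\le\frac12$ the flow is close to $U^+$. By \eqref{exit}, $u_r>0$ on the exit. So we have a solution $U_\delta$ of Problem \ref{Prob}.

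The estimates in (a) and (b) of Theorem \ref{Thm1} follow from \eqref{class}, with $\mathcal C_\delta=\mathcal C$. Since $\partial_2\Phi(0)>2$, \eqref{inz} gives (c). If $f_\delta$ were constant, Lemma \ref{UC} would apply on the shock and would make the flow radial, contrary to (c). This completes (a).

Finally, the set $\{\psi>\pw\}$ is open and nonempty. On it, by \eqref{S2def}, $s$ is a quadratic function of $\psi$ whose leading coefficient determines $\delta$. Since the flow determines $\psi$, this proves (d). By (a), the functions $f_\delta$ converge to $\rsh$ without being equal to it, so there are infinitely many of them. The convergence in $L^q$ follows from (a) and (b). \qed

\subsection{Proof of Theorem \ref{Thm2}}
Let $\dot m$ be the total mass flux, and let $s^-$ be the entropy of $U^-$. In $\Omega^+$ we have $\dv(\rho\bu)=\dv(\rho\bu s)=0$. Hence $d\mathfrak p=\rho u_r\,dS/\dot m$ is a probability measure on $\Gamma_{\rm ex}$, and
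\[
\mathfrak S(U)=\dot m\Bigl(\int s\,d\mathfrak p-s^-\Bigr).
\]

On $\Gamma_{\rm ex}$ we have $p=\pex$ and $B=B_0$. So there are constants $k_1,k_2>0$, determined by the data, such that
\[
\frac1{\rho|\bu|}=A(s):=k_1e^{s/\gamma}\bigl(2B_0-k_2e^{s/\gamma}\bigr)^{-1/2}.
\]
The function $A$ is a product of positive, increasing, strictly convex functions. So it is increasing and strictly convex. By Jensen's inequality,
\[
A(s^+)=\frac{|\Gamma_{\rm ex}|}{\dot m}=\int\frac{d\mathfrak p}{\rho u_r}\ge\int A(s)\,d\mathfrak p\ge A\Bigl(\int s\,d\mathfrak p\Bigr).
\]
Thus $\int s\,d\mathfrak p\le s^+$, that is, $\mathfrak S(U)\le\mathfrak S(U_0)$.

Suppose that equality holds. Then $s\equiv s^+$ and $\bu=|\bu|\mathbf e_r$ on $\Gamma_{\rm ex}$, so $U=U^+$ there. By Lemma \ref{UC}, $U$ is radial with entropy $s^+$ for $r\ge\max f$.

At a point of $\overline\Gamma$ where $f$ is maximal, both velocities are radial. Their difference is nonzero and normal to the shock, so the shock is normal at that point. Hence $\Sigma(\max f,0)=s^+=\Sigma(\rsh,0)$, and (B1) gives $\max f=\rsh$.

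Again by (B1), $s|_{\Omega^+}\le\Sigma(f,0)\le s^+$ on $\Gamma$, and the second inequality is strict wherever $f<\rsh$. Since $\rho\bu\cdot\bn>0$ on $\Gamma$ and $\mathfrak S(U)=\dot m(s^+-s^-)$, we must have $f\equiv\rsh$. Therefore $U=U_0$. \qed

\end{document}
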